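# Additive codes outperform linear codes by unbounded margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every fixed non-prime finite field we construct additive codes of integer dimension whose minimum distance exceeds that of every linear code of the same length n and dimension by a power of n. Over F₄ the margin is at least cn^{1/5}. Earlier margins were O(log n). The proof rests on a dichotomy for linear codes with d proportional to Q^{k−1}: either the Griesmer bound is attained, or it is missed by an amount exponential in k. We also construct additive codes with c·log n times as many words as any linear code of the same length and distance, and we determine the order of the threshold beyond which the additive Griesmer bound is always attained. Finally, we find the exact growth rate of additive quaternary codes and of qubit stabilizer codes of distance four.

## 1. Introduction

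Let Q = p^h with p prime. An *additive code* is an F_p-subspace of F_Q^n. If it has p^r words, its dimension is k = r/h. Throughout, Q is fixed and constants may depend on it.

A linear [n,k,d]_q code satisfies the Griesmer bound n ≥ g_q(k,d) = Σ_{i<k} ⌈d/q^i⌉. We use its standard digit form: if qd = σq^k − Σ_{u=1}^{k−1} ε_u q^u with 0 ≤ ε_u < q, then

$$(q-1)\,g_q(k,d)=\sigma(q^k-1)-\sum_u \varepsilon_u(q^u-1).\tag{1}$$

Concatenation with the [(Q−1)/(p−1), h, Q/p]_p simplex code gives the *additive Griesmer bound* [4, 5]:

$$n\ \ge\ G(r,d):=\Big\lceil \tfrac{p-1}{Q-1}\,g_p(r,Qd/p)\Big\rceil .$$

### Previous results

Optimal additive quaternary codes are known for k ≤ 3 by work of Bierbrauer, Marcugini and Pambianco [4], and for k ≤ 4 by work of Kurz [1]. Kurz also proved that G(r,d) is attained for all sufficiently large d, first for Q = 4 [1] and then for all Q [2]. The linear analogue is due to Solomon and Stiffler [7].

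A main motivation for this work is to learn how much better additive codes can be than linear ones. Besides individual examples [3, 6], the known separations are Kurz's infinite series. These come from the difference g_Q(k,d) − G(hk,d), which is at most k, and k = O(log n) in that range. I know of no earlier separation, for fixed Q, by more than O(log n) in distance or by more than a constant factor in size.

### New results

**Theorem 1 (distance).** Let h ≥ 2. There is c > 0 such that, for every large integer k, an explicit additive code of dimension k and length n = Θ(Q^k) has minimum distance at least n^c larger than that of every linear [n,k]_Q code.

For Q = 4 the additive code has

$$n=\tfrac{56}{3}\,(4^{k-3}-1),\qquad d=14\cdot 4^{k-3}-16,$$

and every linear [n,k]₄ code has minimum distance at most d − cn^{1/5}.

This needs a bound for linear codes that is far stronger than Griesmer's.

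**Theorem 2 (dichotomy).** Let Q be any prime power and x₀ > 0. Write x₀ = σ − y with σ = ⌈x₀⌉, and let s ≤ ∞ be the sum of the base-Q digits of y, using the terminating expansion if there is one.

1. If s ≤ σ, then for all large k there is a linear [g_Q(k,d), k, d]_Q code with d = x₀Q^{k−1}.
2. If s > σ, there is c = c(Q,x₀) > 0 such that, for all large k, every linear [n,k,≥d]_Q code with |d/Q^{k−1} − x₀| ≤ c has n ≥ g_Q(k,d) + Q^{ck}.

Part 1 is the Solomon–Stiffler construction; part 2 is new. Related bounds for codes without repeated points follow from lower bounds on the second eigenvalue of dense graphs, due to Balla, to Räty, Sudakov and Tomon, and to Jin, Milojević, Tomon and Zhang (see [9]). Like that work, we use that products of positive definite functions are positive definite. Here repeated points and all values of x₀ are allowed.

**Theorem 3 (size).** Let h ≥ 2. For every large integer k there is an additive code of dimension k and length n = Θ(Q^k) with at least c·log n times as many words as any linear code of length n and at least the same distance. In particular, the difference in dimension is unbounded.

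**Theorem 4 (threshold).** Let D(r) be the least integer such that, for every d ≥ D(r), some additive code with p^r words and distance at least d has length G(r,d). Then D(r) = Θ(√r · p^r) as r → ∞.

This gives the exact order of "sufficiently large" in [1, 2]. For h = 1 the upper bound follows from Belov's construction [8].

The last theorem concerns high rates. Put ρ = 3/2^{2/3} = 1.8898….

**Theorem 5 (distance four).**

1. The greatest length of an additive quaternary code of distance at least 4 with at most m check bits is ρ^{m+O(√m)}.
2. The same holds for qubit stabilizer codes of distance at least 4 with at most m generators, degenerate or not. Hence such a code of length n has dimension O(2^n/n^{1.088}).
3. For 6 | n there are quantum codes on n qubits of distance at least 4 and dimension at least 2^n/n^{1+o(1)}.

Theorem 5 is a short deduction from deep results [13, 14, 15], but the connection appears to be new. Part 1 gives growth ρ² = 3.57… per quaternary check symbol, whereas the linear constructions (caps) known to me give less than 3. Parts 2 and 3 separate general quantum codes from stabilizer codes by a power of n. The separations known to me, beginning with [17], are by bounded factors.

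## 2. Linear codes near the Plotkin bound

### Setup

Consider a linear [n,k,≥d]_Q code, and put

$$V=\mathbb F_Q^k,\qquad N=Q^k,\qquad x=Qd/N,\qquad \lambda=(Q-1)n-Qd .$$

We call x the *density* and λ the *defect*. Since Qd − x ≤ (Q−1)g_Q(k,d) ≤ Qd + (Q−1)k, we have

$$n-g_Q(k,d)=\lambda/(Q-1)+O(k+x).\tag{2}$$

Let v₁,…,v_n be the columns of a generator matrix. Replacing zero columns by nonzero ones decreases no weight, so assume all v_i ≠ 0. Let f(v) count the pairs (i,a) with a ∈ F_Q^* and av_i = v. Define F(v) = f(v) for v ≠ 0, and F(0) = −λ. Then F is integer-valued, invariant under F_Q^*, and nonnegative away from 0. Its mean is x.

Fix a nontrivial additive character ψ of F_Q. Each nontrivial character of V has the form χ(v) = ψ(u·v) with u ≠ 0. If the codeword of u has weight w, then Σ_v f(v)χ(v) = (Q−1)n − Qw. Therefore

$$F=x-\sum_{\chi\ne1}\mu(\chi)\chi,\qquad \mu(\chi)=\frac{Q(w-d)}{N}\ge 0.\tag{3}$$

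Evaluating at 0 shows that λ ≥ −x.

For an F_Q-subspace W, let m(W) and var(W) be the mean and variance of F on W. By (3) and the nonnegativity of f,

$$-|\lambda|/|W|\le m(W)\le x .\tag{4}$$

Also φ_W := m(W) − F|_W has an expansion Σ μ_W(χ)χ over the nontrivial characters of W, with all μ_W(χ) ≥ 0. As φ_W is real, μ_W(χ^{−1}) = μ_W(χ). Its moments on W are sums of nonnegative terms:

$$\mathbb E\,\varphi_W^{\,i}=\sum_{\chi_1\cdots\chi_i=1}\mu_W(\chi_1)\cdots\mu_W(\chi_i).\tag{5}$$

We first find a large W on which all μ_W(χ) are small. If λ is small, (5) will then force var(W) to be small. Lemma 7 shows that this is impossible when s > σ.

**Lemma 6.** Let j ≥ 0, ε > 0 and J = j + ⌈(x+1)/ε⌉. If k > J and |λ| ≤ Q^{k−J}, there is a subspace W of codimension between j and J with μ_W ≤ ε everywhere.

*Proof.* Start with any W of codimension j. If μ_W(χ) > ε, replace W by the F_Q-hyperplane of W on which χ is trivial. This lowers m(W) by more than ε. By (4), m(W) stays in [−1,x] while the codimension is at most J. So the process stops before that codimension is exceeded. ∎

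The next lemma is a stable form of the rounding argument behind the Griesmer bound and the lengths of divisible codes [10].

**Lemma 7.** Let x₀ satisfy s > σ. There are j and η > 0 for which no sequence of codes with x → x₀ admits subspaces W satisfying

$$\operatorname{codim}W\ge j,\qquad \lambda/|W|\to0,\qquad \operatorname{var}(W)\le\eta^2 .$$

*Proof.* The number ⌈Q^i x₀⌉ − Q^i x₀ is the fractional part {Q^i y}. Summing digit by digit gives (Q−1)Σ_{i≥0}{Q^i y} = s − y > x₀. Hence for some j,

$$\gamma:=(Q-1)\sum_{i<j}\lceil Q^ix_0\rceil-Q^jx_0>0 .$$

Choose η > 0 such that Q^jη < γ and Q^i(x₀ − η) > ⌈Q^i x₀⌉ − 1 for all i < j. Suppose a sequence as in the statement exists.

Let F̄(v) be the mean of F on v + W. By (3), F̄ − F has nonnegative Fourier coefficients, and so does its square. For a real function with nonnegative Fourier coefficients, the mean on any coset of W is at most the mean on W. Thus F has variance at most η² on *every* coset of W. Since F is integer-valued, every value of F̄ is within η of an integer.

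We build a chain W = W₀ ⊂ W₁ ⊂ … ⊂ W_j, raising the dimension by one at each step. For a coset X of W_i, let A(X) be Q^i times the mean of F on X. This is a sum of Q^i values of F̄, so it is within Q^iη of an integer.

For i < j the subspace W_i is proper. The average of A(X) over its cosets is Q^i x, and A(W_i) ≤ Q^i x by (4). So some coset X ≠ W_i has A(X) ≥ Q^i x. Far enough along the sequence, the choice of η gives

$$A(X)\ge\lceil Q^ix_0\rceil-Q^i\eta .$$

Let W_{i+1} be the span of W_i and X. Scalar invariance gives A(W_{i+1}) = A(W_i) + (Q−1)A(X). Summing over i,

$$Q^jx\ \ge\ A(W_j)\ \ge\ m(W)+(Q-1)\sum_{i<j}\lceil Q^ix_0\rceil-Q^j\eta .$$

By (4), liminf m(W) ≥ 0. In the limit we get γ ≤ Q^jη, a contradiction. ∎

### Proof of Theorem 2

For part 1, write y = Σ ε_i Q^{−i}. For each i choose ε_i subspaces of codimension i in PG(k−1,Q). Take as columns the complements of these s subspaces, together with σ − s copies of the whole space. Every nonzero word has weight at least x₀Q^{k−1}, and the length is the one given by (1).

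Suppose part 2 fails. By (2) there is a sequence of codes with k → ∞, x → x₀ and |λ| ≤ N^{o(1)}. Take j and η from Lemma 7. Put B = x₀ + 1 and fix an integer t ≥ 23B²/η². Lemma 6 with ε = 1/t gives subspaces W of bounded codimension at least j.

Write φ = φ_W. Eventually φ ≤ B away from 0, and |φ(0)| ≤ N^{o(1)}.

In (5) with i = 2t, keep only the tuples in which χ₁,…,χ_t are distinct and the other t characters are their inverses in some order. This gives

$$\mathbb E\varphi^{2t}\ge t!\,\max(\operatorname{var}(W)-t\varepsilon^2,\,0)^t .$$

Every real z ≤ B satisfies z^{2t}(z+2B) ≤ 3B(2B)^{2t}. Also Eφ^{2t+1} ≥ 0 by (5). The point 0 contributes o(1) to these moments, so

$$2B\,\mathbb E\varphi^{2t}\le\mathbb E\,\varphi^{2t}(\varphi+2B)\le3B(2B)^{2t}+o(1).$$

Eventually, then, Eφ^{2t} ≤ 2(2B)^{2t}. Using t! ≥ (t/e)^t, we obtain

$$\operatorname{var}(W)\le (1+8eB^2)/t\le\eta^2.$$

This contradicts Lemma 7. ∎

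### An explicit exponent

**Proposition 8.** There is no sequence of linear quaternary codes with k → ∞, x → 7/8 and λ = o(N^{1/5}).

*Proof.* For x₀ = 7/8 we have σ = 1 and y = 2/16, so s = 2. Take j and η from Lemma 7. Apply Lemma 6 with ε → 0 so slowly that (|λ|+1)⁵ = o(|W|).

Write m = m(W) and M_i = Eφ_W^i. Then M₁ = 0, and M₃, M₅ ≥ 0. All nontrivial characters have order two, so (5) also gives

$$M_4\ge3M_2(M_2-\varepsilon^2),\qquad M_5\ge10M_3(M_2-3\varepsilon^2).$$

For the first inequality, count the tuples consisting of two different repeated characters. For the second, count the tuples consisting of a triple with product 1 and a repeated character outside that triple. The three characters of such a triple are distinct, so the ten placements of the repeated pair give different tuples.

Let Y = f(v), with v uniform in W. Since φ_W = m − Y except at v = 0, we have E(m−Y)^i = M_i + o(1) for i ≤ 5. Eventually m − Y ≤ 1, so M₅ ≥ 0 shows that EY⁵ is bounded.

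Pass to a subsequence on which m → a ∈ [0,7/8] and Y converges in distribution to a nonnegative integer-valued variable Y_*. Put Z = a − Y_*. The moments of order at most four converge, and Fatou's lemma gives EZ⁵ ≥ limsup M₅. Hence

$$\mathbb EZ=0,\quad \mathbb EZ^3\ge0,\quad \mathbb EZ^4\ge3(\mathbb EZ^2)^2,\quad \mathbb EZ^5\ge10\,\mathbb EZ^2\,\mathbb EZ^3 .$$

*Case 0 < a ≤ 1/2.* The variable Z(Z² − a²) is never positive, and its mean is EZ³ ≥ 0. So it vanishes almost surely. As Z ≠ 0, we get Z = ±a. Then EZ⁴ = a⁴ < 3(EZ²)², a contradiction.

*Case 1/2 < a ≤ 7/8.* From E[Y_*(Y_* − 1)] ≥ 0 we get EZ² ≥ a(1−a) ≥ 7/64 > 1/10. Thus EZ⁵ ≥ EZ³, and

$$P=Z(Z^2-a^2)(Z^2-1+a^2)=Z^5-Z^3+a^2(1-a^2)Z$$

has nonnegative mean. But P = 0 when Y_* = 0. When Y_* = 1, all three factors are negative. When Y_* ≥ 2, we have Z < −1 and again P < 0. Since EY_* = a > 0, we get EP < 0, a contradiction.

Therefore a = 0, and so Y_* = 0 almost surely. Then var(W) = M₂ → 0, contradicting Lemma 7. ∎

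## 3. Proof of Theorem 1

Let K₁ = F_{p^{h+1}} and K₂ = F_{p^{2h−1}}, and fix F_p-linear surjections π_i : K_i → F_Q. Let R contain one nonzero vector from each one-dimensional subspace of F_Q^{k−3}. Encode (a,b,u) ∈ K₁ × K₂ × F_Q^{k−3} as

$$\big(\pi_1(\alpha a)+\pi_2(\beta b)+u\cdot z\big)_{(\alpha,\beta,z)\in K_1^*\times K_2\times R}.$$

The map is additive, there are Q^k messages, and

$$n=(pQ-1)\,\frac{Q^2}{p}\,\frac{Q^{k-3}-1}{Q-1}.$$

Let w be the weight of this word. Summing all nontrivial additive characters of F_Q over its symbols gives

$$(Q-1)n-Qw=\big(pQ\,\mathbf 1_{a=0}-1\big)\cdot\tfrac{Q^2}{p}\mathbf 1_{b=0}\cdot\big(Q^{k-3}\mathbf 1_{u=0}-1\big).$$

The maximum of the right side over nonzero messages is Q²/p. So the code has dimension k, and its distance d satisfies (Q−1)n − Qd = Q²/p. For Q = 4 these are the stated parameters.

The density tends to x₀ = 1 − 1/(pQ). Here σ = 1 and y = (Q/p)Q^{−2}, so s = Q/p ≥ 2 > σ.

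Suppose a linear [n,k] code has distance at least d − e, where e is an integer with 0 ≤ e = o(n). With designed distance d − e, its defect is Q²/p + Qe and its density tends to x₀. Theorem 2 and (2) give e ≥ n^c for some c > 0 and all large k. For Q = 4, Proposition 8 excludes e = o(n^{1/5}) along every subsequence. This gives e ≥ cn^{1/5}. ∎

**Remark.** For this quaternary family the exponent cannot exceed 1/3. Let 3 | k and q = 4^{k/3}. A Denniston arc [19] of degree t in PG(2,q), viewed over F₄, gives a linear code with 3n = t(q²−1) − q² + q and defect q − t. Juxtaposing the codes of degrees q/2, q/4, q/8, 2, 2, 2 gives 3n = 7q³/8 + O(q) and defect O(q).

## 4. An effective additive Solomon–Stiffler construction

In this section spaces and dimensions are over F_p unless stated otherwise. Write [A] for the indicator function of A∖{0}. Following [1, 2], call a function *partitionable* if it is a sum of functions [L] with dim L = h, repetitions allowed.

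Suppose dim V = r and σ[V] − Σ[V_i] = [L₁] + … + [L_n]. Restricting linear functionals ξ on V to L₁,…,L_n gives an additive code, since each dual space L_j^* can be identified with F_Q. Put ζ = e^{2πi/p}. The sum of 1 − ζ^{ξ(v)} over a subspace A equals |A| if ξ is nonzero on A, and 0 otherwise. Hence, for ξ ≠ 0,

$$(Q-1)n=\sigma(p^r-1)-\sum_i(|V_i|-1),\qquad Q\operatorname{wt}(\xi)\ge\sigma p^r-\sum_i|V_i| .\tag{6}$$

We use a standard fact.

**(P)** If K ⊆ L, dim K ≥ h and h divides dim L − dim K, then [L] − [K] is partitionable. If h divides dim K, then [K] is partitionable.

It suffices to treat L = K ⊕ F_p^h. Identify K with a field and fix a linear injection ι : F_p^h → K. The spaces {(βι(z), z) : z ∈ F_p^h}, for β ∈ K, partition L∖K. Both statements follow by iteration.

The next lemma is a version of Kurz's partition theorem [1, 2]. The point is that the multiplier does not depend on the dimension.

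**Lemma 9.** For every t there is a₀ = a₀(Q,t) with the following property. Let dim U ≥ 3h, and let (A_i) be a list of at most t subspaces of U, each of dimension at least h. If a ≥ a₀ is an integer and

$$a(|U|-1)\equiv\sum_i(|A_i|-1)\pmod{Q-1},$$

then a[U] − Σ[A_i] is partitionable.

*Proof. Step 1: integer coefficients.* Work modulo the integer span of the functions [L] with dim L = h. We claim that for dim A = u ≥ h, the class of [A] depends only on u. By (P) we may assume u < 2h. Two u-spaces meeting in dimension u − 1 lie in a common (u+h)-space, so they have the same class by (P). Any two u-spaces are joined by a chain of such steps. Call the common class e_u.

Put ν(u) = (p^u−1)/(p−1) and e = e_{h+1}. Summing the hyperplanes of an (h+1)-space gives ν(h)e = 0. Thus e_u = ν(u)e for u = h and u = h+1.

Summing the p+1 spaces between a u-space and a (u+2)-space gives e_{u+2} = (p+1)e_{u+1} − pe_u. The numbers ν(u) obey the same recurrence, so e_u = ν(u)e for all u. The congruence in the hypothesis now shows that a[U] − Σ[A_i] has class zero.

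*Step 2: bounded dimension.* The sum of all h-spaces of U is b[U] for some b ≥ 1. Adding enough copies of it makes all coefficients in Step 1 nonnegative. For fixed dim U there are finitely many lists (A_i) and finitely many residues of a modulo b. This proves the lemma for dim U < (t+5)h.

*Step 3: large dimension.* Let dim U ≥ (t+5)h. By (P), we may enlarge each A_i to codimension less than h, keeping its dimension modulo h. Choose K ⊆ ∩A_i with h | dim K and (t+3)h ≤ codim K < (t+4)h.

Since |K| ≡ 1 (mod Q−1), Step 2 applies in U/K. Pulling back the resulting partition gives

$$a[U]-\sum_i[A_i]=\sum_j([L_j]-[K])+(a-t')[K].$$

Here t′ ≤ t is the length of the list, and dim L_j = dim K + h. If a₀ ≥ t, every term on the right is partitionable by (P). ∎

**Proposition 10.** For every T there is C = C(Q,T) such that the following holds for r ≥ C. Let (u_i) be a list of integers in [h, r−1], none occurring more than T times. Let σ be an integer with σ(p^r−1) ≡ Σ(p^{u_i}−1) (mod Q−1). Assume either

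- (a) σ ≥ C√r, or
- (b) σ ≥ C and all u_i ≤ r/2.

Then there is an additive code with p^r words satisfying (6) with |V_i| = p^{u_i}.

*Proof.* Put k = ⌊r/h⌋. Identify an hk-dimensional subspace V′ ⊆ V with the polynomials over F_Q of degree less than k. As in Belov's construction [8], for 3 ≤ ℓ < k let U_ℓ consist of the multiples in V′ of a fixed irreducible polynomial of degree k − ℓ. Put U_k = V′. Then U_ℓ has F_Q-dimension ℓ.

If a nonzero polynomial lies in U_ℓ for all ℓ ∈ I, then Σ_{ℓ∈I}(k−ℓ) < k. So it lies in at most 1 + √(2k) of these spaces, and in at most two with ℓ ≤ 2k/3.

Any Q−1 integers have a nonempty subfamily with sum divisible by Q−1. We can therefore group the indices with u_i ≤ hk, apart from fewer than Q of them, into *bunches* of size less than Q on which Σ(p^{u_i}−1) ≡ 0 (mod Q−1). Including those with u_i > hk, at most t = Q + hT indices remain. Choose V_i arbitrarily for these.

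To a bunch B with largest entry u, assign ℓ(B) = max(3, ⌈u/h⌉), and choose its spaces V_i inside U_{ℓ(B)}. Each ℓ is assigned at most 3hT times. In case (b), all ℓ(B) ≤ 2k/3 when r is large.

Let a = a₀(Q,t) and a₁ = (Q−1)a. Put b = 3hTa⌈1+√(2k)⌉ in case (a), and b = 6hTa in case (b). Then σ[V] − Σ[V_i] is the sum of the four functions

$$\sum_B\Big(a[U_{\ell(B)}]-\sum_{i\in B}[V_i]\Big),\qquad b[V']-a\sum_B[U_{\ell(B)}],$$

$$b\big(a_1[V]-[V']\big),\qquad(\sigma-ba_1)[V]-\sum_{\text{remaining }i}[V_i].$$

The second is nonnegative, supported on V′ and invariant under F_Q^*. It is therefore a sum of one-dimensional F_Q-spaces. The other three are partitionable by Lemma 9, once C is large enough that σ − ba₁ ≥ a.

Finally Σp^{u_i} < Tp^r. So for C ≥ T the weights in (6) are positive, and the code has p^r words. ∎

## 5. Proof of Theorem 3

Let r = hk, and fix an integer σ ≥ max(2, C(Q,1)). Let s be the largest multiple of Q−1 with s ≤ k/2 − 1, and put u_i = hi + h − 1 for 1 ≤ i ≤ s. Since Σ(p^{u_i}−1) ≡ s(Q/p−1) ≡ 0 (mod Q−1), Proposition 10(b) applies. It gives an additive code with Q^k words, length n and distance at least d, where

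$$d=\sigma Q^{k-1}-\tfrac Qp\,(1+Q+\dots+Q^{s-1}),\qquad (Q-1)n-Qd=s-\sigma .$$

For 1 ≤ i ≤ s we have (Q−1)(⌈d/Q^i⌉ − d/Q^i) = (Q/p)(1 − Q^{−i}). If a linear [n,k′,≥d] code has k′ > s, the Griesmer bound therefore gives

$$s-\sigma\ \ge\ -\frac{Qd}{Q^{k'}}+\frac Qp\sum_{i=1}^s(1-Q^{-i})\ \ge\ -\frac{Qd}{Q^{k'}}+2(s-1).$$

Hence Q^{k′} ≤ Qd/s ≤ σQ^k/s. For large k the same bound holds trivially when k′ ≤ s. Since σ is constant and s = Θ(log n), the theorem follows. ∎

## 6. Proof of Theorem 4

### Upper bound

Write Qd = σp^r − Σ_{u=h}^{r−1} ε_u p^u with 0 ≤ ε_u < p. By (1), there is an integer 0 ≤ τ < Q with

$$(Q-1)G(r,d)=\sigma(p^r-1)-\sum_u\varepsilon_u(p^u-1)+\tau(p-1).$$

As in [1], replace σ by σ + τ and ε_{r−1} by ε_{r−1} + pτ. This preserves the expression for Qd and absorbs the term τ(p−1). Apply Proposition 10(a) with T = pQ to the list containing each u exactly ε_u times. It yields a code of length G(r,d) whenever Qd ≥ C√r · p^r.

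### Lower bound

We use Ward's theorem [11]: *if a linear code over the prime field F_p meets the Griesmer bound and p^e divides its minimum distance, then p^e divides all its weights.*

Let r be large. Let σ be the largest multiple of Q−1 with (h+1)(σ+1)² < r, and put s = σ + 1 and L = hs. Let u₁,…,u_s be the s largest multiples of h below r. All of them are at least r − L. Define d by Qd = σp^r − Σp^{u_i}, so that d = Θ(√r · p^r). We show that G(r,d) is not attained.

Put d′ = Qd/p. By (1),

$$(p-1)g_p(r,d')=\sigma(p^r-1)-\sum_i(p^{u_i}-1)=pd'+1,$$

and this number is divisible by Q−1. So an additive code of length G(r,d) would give, by concatenation, a p-ary Griesmer code of dimension r and distance d′.

Apply the setup of Section 2 to this code, over F_p. Its defect is λ = 1. By Ward's theorem its weights are divisible by p^{r−L−1}. So by (3), every p^Lμ(χ) is a nonnegative integer.

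For v ≠ 0, the subcode vanishing at v gives a code of length g_p(r,d′) − f(v), dimension r − 1 and distance at least d′. The Griesmer bound then gives f(v) ≤ ⌈d′/p^{r−1}⌉ = σ.

We now form the projective dual code. From each class of proportional nonzero functionals on F_p^r choose one, ξ, and list it p^Lμ(ζ^ξ) times. Let ω(v) count the listed functionals that are nonzero at v, and put Δ = p^{L−1}. By (3), ω(v) = Δ(F(v) − F(0)). Thus ω(0) = 0, and for v ≠ 0,

$$\omega(v)=\Delta\,(f(v)+1)\in\{\Delta,2\Delta,\dots,s\Delta\}.$$

We finish with a simple case of Ward's bound for divisible codes [12]. We have

$$\sum_{v\in\mathbb F_p^r}\ \prod_{j=1}^s\big(j\Delta-\omega(v)\big)=s!\,\Delta^s .$$

The product is an integer combination of the binomial coefficients $\binom{\omega(v)}{i}$ with i ≤ s. The set on which i given functionals are all nonzero is a union of cosets of their common kernel. So $\sum_v\binom{\omega(v)}{i}$ is divisible by p^{r−i}, and p^{r−s} divides s!Δ^s.

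The exponent of p in s! is at most s. Hence r − s ≤ sL, which gives r ≤ (h+1)s². This contradicts the choice of σ. ∎

## 7. Proof of Theorem 5

A *tricolored sum-free set* in F₂^m is a family of triples (a_i,b_i,c_i) such that a_i + b_j + c_l = 0 exactly when i = j = l. Such a family has size at most 3ρ^m [13]. Families of size ρ^m e^{−O(√m)} exist [14, Theorem 2]; the binary construction goes back to Coppersmith and Winograd, and to Fu and Kleinberg.

**Part 1.** An additive code with at most m check bits is the kernel of an additive syndrome map F₄^n → F₂^m. Let a_i, b_i, c_i be the syndromes of the three nonzero symbols in position i. Their sum is zero. Unless i = j = l, the vector a_i + b_j + c_l is the syndrome of a word of weight 2 or 3. So distance at least 4 makes the triples tricolored sum-free, and n ≤ 3ρ^m.

Conversely, take a tricolored sum-free set in F₂^{m−2}. Append the tags 10, 01, 11 to a_i, b_i, c_i respectively, and use the results as syndromes. Because of the tags, a nonzero codeword of weight at most 3 must have one of two forms.

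- It has the same symbol in two positions i ≠ j. Then, say, a_i = a_j, and so a_j + b_i + c_i = 0.
- It has three different symbols in three positions. Then a_i + b_j + c_l = 0 with i, j, l distinct.

Both are excluded, so the distance is at least 4.

**Part 2.** Regard a_i and b_i as the syndromes of the Pauli errors X_i and Z_i. The corresponding m checks commute exactly when Σ a_i ∧ b_i = 0 in Λ²F₂^m, and they then define a stabilizer code [16]. This exterior square has dimension less than m², so the total sum equals a sum of fewer than m² of its terms. Deleting those positions from the code of part 1 gives the lower bound.

For the upper bound, take any stabilizer code of distance at least 4 with m generators. The errors of weight at most 3 with zero syndrome lie in the stabilizer, up to phase. Their span has a basis of at most m such errors, so all of them are supported on one set of at most 3m positions. Part 1 applies to the other positions and gives n ≤ 3ρ^m + 3m. The bound on the dimension 2^{n−m} follows because 1/log₂ρ > 1.088.

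**Part 3.** We use generalized concatenation [18]. The joint eigenvectors of the [[6,0,4]] hexacode stabilizer [16] form an orthonormal basis |0⟩,…,|63⟩ of six qubits. They satisfy ⟨j|E|j⟩ = 0 for every Pauli operator E of weight 1, 2 or 3.

By Yekhanin [15, Theorem 1.1], there is a nonlinear code 𝒞 of length n/6 and distance at least 4 over 64 symbols, with at least 2^n/(n·e^{O(√log n)}) words. Take the span of the product states |c⟩ for c ∈ 𝒞.

Let E be a Pauli operator of weight 1, 2 or 3. If c ≠ c′, they differ in a block on which E acts trivially, so ⟨c|E|c′⟩ = 0. Also ⟨c|E|c⟩ = 0, because E acts nontrivially on some block. These are the Knill–Laflamme conditions for distance 4. ∎

## 8. Two remaining questions

For the quaternary family of Theorem 1, the best exponent lies between 1/5 and 1/3, and I have not determined it.

I also do not know whether the factor log n in Theorem 3 can be replaced by a power of n for other parameters. By Theorem 5, it can for Q = 4 if caps in PG(r−1,4) have size O((ρ²−δ)^r) for some δ > 0.

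## References

1. S. Kurz, *Optimal additive quaternary codes of dimension 3.5 and 4*, arXiv:2410.07650.
2. S. Kurz, *Additive codes attaining the Griesmer bound*, arXiv:2412.14615.
3. F. De Clerck, M. Delanote, N. Hamilton, R. Mathon, *Perp-systems and partial geometries*, Adv. Geom. 2 (2002).
4. J. Bierbrauer, S. Marcugini, F. Pambianco, *Optimal additive quaternary codes of low dimension*, IEEE Trans. Inform. Theory 67 (2021).
5. S. Ball, M. Lavrauw, T. Popatia, *Griesmer type bounds for additive codes over finite fields, integral and fractional MDS codes*, Des. Codes Cryptogr. 93 (2025).
6. C. Guan, R. Li, Y. Liu, Z. Ma, *Some quaternary additive codes outperform linear counterparts*, arXiv:2303.07156.
7. G. Solomon, J. J. Stiffler, *Algebraically punctured cyclic codes*, Inform. Control 8 (1965).
8. B. I. Belov, V. N. Logachev, V. P. Sandimirov, *Construction of a class of linear binary codes achieving the Varshamov–Griesmer bound*, Probl. Inform. Transm. 10 (1974).
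9. Z. Jin, A. Milojević, I. Tomon, S. Zhang, *From small eigenvalues to large cuts, and Chowla's cosine problem*, arXiv:2509.03490.
10. M. Kiermaier, S. Kurz, *On the lengths of divisible codes*, IEEE Trans. Inform. Theory 66 (2020).
11. H. N. Ward, *Divisibility of codes meeting the Griesmer bound*, J. Combin. Theory Ser. A 83 (1998).
12. H. N. Ward, *A bound for divisible codes*, IEEE Trans. Inform. Theory 38 (1992).
13. J. Blasiak, T. Church, H. Cohn, J. Grochow, E. Naslund, W. Sawin, C. Umans, *On cap sets and the group-theoretic approach to matrix multiplication*, Discrete Anal. 2017:3.
14. R. Kleinberg, W. Sawin, D. Speyer, *The growth rate of tri-colored sum-free sets*, Discrete Anal. 2018:12.
15. S. Yekhanin, *Nonlinear fixed-distance codes via real lifts of moment configurations*, arXiv:2610.19960.
16. A. R. Calderbank, E. M. Rains, P. W. Shor, N. J. A. Sloane, *Quantum error correction via codes over GF(4)*, IEEE Trans. Inform. Theory 44 (1998).
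17. E. M. Rains, R. H. Hardin, P. W. Shor, N. J. A. Sloane, *A nonadditive quantum code*, Phys. Rev. Lett. 79 (1997).
18. M. Grassl, P. Shor, G. Smith, J. Smolin, B. Zeng, *Generalized concatenated quantum codes*, Phys. Rev. A 79 (2009).
19. R. H. F. Denniston, *Some maximal arcs in finite projective planes*, J. Combin. Theory 6 (1969).
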